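\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper]{geometry}

\title{The homogeneous geometries of an arbitrary\\ homogeneous Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\TT}{\tilde{\nabla}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
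\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We determine all canonical connections on an arbitrary simply connected homogeneous Riemannian manifold $M$, with or without additional tensors such as a K\"ahler structure. Up to isometry, they are explicit modifications of finitely many minimal ones. We give a necessary and sufficient condition for a linear Lie algebra to be the holonomy algebra of one of these connections. Finally, we prove that their moduli space deformation retracts onto a finite complex of dimension at most $b_3(M)$. Its components are contractible for all K\"ahler manifolds and all solvmanifolds, but in general it can have homology in arbitrarily high degree.
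\end{abstract}

\textbf{Key words.} Canonical connection, homogeneous structures, holonomy, moduli space, transitive group of isometries.

\section{Introduction}

A homogeneous Riemannian manifold can often be written as a quotient of Lie groups in many ways, and each description may admit many reductive decompositions. The Ambrose--Singer Theorem \cite{AS} collects these choices in one system of equations. On a simply connected manifold, the canonical connections of the reductive decompositions are the metric connections with parallel torsion and curvature, and their differences with the Levi-Civita connection are called homogeneous structures. A basic problem of the subject, since the monograph of Tricerri and Vanhecke \cite{TV}, is to find all homogeneous structures on a given manifold, together with their holonomy algebras and their moduli space.

So far this problem has been treated one space at a time. It is solved in dimension three (see \cite{TV,Abe,CFGV,Ohno,IO}). For real hyperbolic space it was left open in \cite[p.~55]{TV} and settled by Castrill\'on L\'opez, Gadea and Swann \cite{CGS13}, who found the holonomy algebras and showed that the moduli space has two components. Carmona Jim\'enez and Castrill\'on L\'opez \cite{CC} then obtained the tensors and the holonomy algebras of complex hyperbolic space. They present their work as a step in a general program, and they observe that for many spaces even the transitive groups are unknown. Both articles start from a list of such groups \cite{CGS09}, based on a theorem of Witte \cite{Wi}. In greater generality, Gordon and Wilson compared the structure of a transitive group with that of the full isometry group \cite{GW85}. They also classified the transitive groups on symmetric spaces of non-compact type, and described them partially on solvmanifolds \cite{GW88}. For compact manifolds, the transitive groups are governed by Onishchik's factorizations of compact Lie groups \cite{O62,O69}.

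Our aim is to solve the problem for every simply connected homogeneous Riemannian manifold $M$, in terms of its isometry group. The manifold may carry additional tensors, so the K\"ahler, Sasakian and almost Hermitian versions are included. To each transitive group we attach a \emph{skeleton}, which consists of a parabolic subalgebra and a factorization of a compact Lie algebra. There are finitely many skeleta up to isometry, and each skeleton $\tau$ defines a homogeneous structure $S^\tau$ and a subalgebra $\fh_\tau$ of the isotropy algebra. We prove three results.
\begin{enumerate}
\item Every connected transitive group is a modification of the group attached to a minimal skeleton $\tau$. Every homogeneous structure is $S^\tau+\psi+\varphi$, for linear maps $\psi$ and $\varphi$ that we describe completely (Theorems \ref{thm:groups} and \ref{thm:tensors}).
\item The holonomy algebras are exactly the algebras $\fh_\tau\oplus\fy$, with $\tau$ minimal and $\fy$ preserving $\tau$, such that the tangent space contains the module $\fy\oplus\R^b$. The integer $b$ is explicit (Theorem \ref{thm:hol}).
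\item The moduli space deformation retracts onto a finite complex, built from the skeleta, of dimension at most the third Betti number of $M$ (Theorem \ref{thm:moduli}). This determines its components, and shows that they are contractible if $M$ is K\"ahler or a solvmanifold. They are not always contractible: for a product of three round $3$-spheres of different radii we obtain a bouquet of three circles.
\end{enumerate}

Several of our tools have a history. The fixed point argument of Lemmas \ref{lem:fixed} and \ref{lem:parabolic} comes from the work of Vinberg \cite{Vi}, Mostow \cite{M61} and Onishchik \cite{O67} on triangular and cocompact subgroups. Our modifications extend those introduced for solvable groups in \cite{GW88}. The description of reductive complements as graphs of equivariant maps is taken from \cite{CGS13,CC}.

Section \ref{sec:prelim} fixes the notation and lists the results that we use. The transitive groups are found in Section \ref{sec:groups}, the tensors in Section \ref{sec:tensors} and the holonomy algebras in Section \ref{sec:hol}. Section \ref{sec:moduli} deals with the moduli space, and Section \ref{sec:examples} works out some examples.

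\section{Preliminaries}\label{sec:prelim}

\subsection{The Ambrose--Singer equations}

Let $(M,g)$ be a connected and simply connected Riemannian manifold, and let $\Xi$ be a finite, possibly empty, family of tensor fields on $M$. In the K\"ahler case, $\Xi=\{J\}$. We assume that the group $G$ of all isometries preserving $\Xi$ is transitive. The stabilizer $K$ of a point $o$ is compact, and it may be disconnected. We put $V=T_oM$ and write $\ev:\fg\to V$ for the evaluation at $o$. We regard $\fk=\ker\ev$ as a subalgebra of $\so(V)$, and we fix a $K$-invariant inner product on $\fg$.

A \emph{homogeneous structure} is a $(1,2)$-tensor field $S$ such that $\TT=\nabla-S$ satisfies
\[
\TT g=0,\qquad \TT R=0,\qquad \TT S=0,\qquad \TT\Xi=0,
\]
where $\nabla$ is the Levi-Civita connection and $R$ is its curvature. The third equation shows that $S$ is determined by its value at $o$. Thus the homogeneous structures form a subset $\cS$ of $\Hom(V,\so(V))$. Each of them is invariant under a transitive subgroup of $G$, so the space of their isomorphism classes is the \emph{moduli space}
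\[
\cM=\cS/K .
\]

A subalgebra $\fl\subset\fg$ is \emph{transitive} if $\fl+\fk=\fg$. Equivalently, its connected subgroup $L$, which need not be closed, is transitive on $M$. In that case $G=KL$, so
\begin{equation}\label{eq:orbit}
\Ad(G)\fl=\Ad(K)\fl .
\end{equation}
A \emph{section} is a linear map $\sigma:V\to\fg$ with $\ev\circ\sigma=\mathrm{Id}$. It is \emph{reductive for $\fl$} if it takes values in $\fl$ and is equivariant under the isotropy algebra $\fh=\fl\cap\fk$. This means that $\fl=\fh\oplus\fm$, with $\fm=\sigma(V)$, is a reductive decomposition.

We use the following standard dictionary (see \cite{AS}, \cite{Ki}, \cite[Ch.~X]{KN} and \cite[Ch.~1]{TV}). The connections $\TT$ are precisely the canonical connections of these reductive decompositions. The tensor of a reductive section $\sigma$ is
\begin{equation}\label{eq:wang}
S_v=\Lambda(\sigma v),
\end{equation}
where $\Lambda:\fg\to\so(V)$ is the equivariant linear map that describes $\nabla$ by Wang's theorem. This map is the identity on $\fk$. Explicitly,
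\begin{equation}\label{eq:koszul}
2g(S_uv,w)=g(\ev[\sigma u,\sigma v],w)-g(\ev[\sigma v,\sigma w],u)+g(\ev[\sigma w,\sigma u],v).
\end{equation}
The subspace $\fl_\sigma=\fm+[\fm,\fm]$ is a transitive ideal of $\fl$, the section $\sigma$ is reductive for it, and the holonomy algebra of $\TT$ is
\begin{equation}\label{eq:hol}
\hol=\fl_\sigma\cap\fk .
\end{equation}
By \eqref{eq:wang}, the map $\sigma\mapsto S$ is affine, injective and $K$-equivariant. We therefore identify $\cS$ with the set of sections that are reductive for some transitive subalgebra.

\subsection{Some results on Lie algebras}

A Lie algebra is of \emph{compact type} if it is the direct sum of an abelian algebra and a compact semisimple algebra. This property passes to subalgebras and quotients, and it implies that all operators $\ad X$ have imaginary eigenvalues. We count the zero algebra as semisimple, and simple algebras are non-abelian. We write $Z(\fy)$ for the centre of $\fy$, and $W^{\fy}$ for the space of invariant vectors in a $\fy$-module $W$. We need four classical facts.
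\begin{itemize}
\item[(A)] For every Lie algebra $\ff$, the ideal $[\ff,\rad\ff]=[\ff,\ff]\cap\rad\ff$ annihilates all irreducible finite-dimensional modules.
\item[(B)] A compact group of automorphisms of a Lie algebra preserves some Levi subalgebra \cite{M56}.
\item[(C)] A compact semisimple Lie algebra has finitely many semisimple subalgebras up to inner automorphisms (see \cite{Ri}).
\item[(D)] If a compact semisimple Lie algebra is the sum of two subalgebras $\fx$ and $\fy$, then it is the sum of $[\fx,\fx]$ and $[\fy,\fy]$ \cite{O62,O69}.
\end{itemize}

\begin{lemma}[cf.\ \cite{Vi}]\label{lem:fixed}
A connected Lie group of real upper triangular matrices has a fixed point in every non-empty compact invariant subset of a Grassmannian.
\end{lemma}

\begin{proof}
By the Pl\"ucker embedding, we may assume that the subset lies in a projective space $\mathbb{P}(E)$, where $E$ has an invariant full flag $(E_k)$. Take the least $k$ such that the subset meets $\mathbb{P}(E_k)$. The intersection is a compact invariant subset of the affine space $\mathbb{P}(E_k)\setminus\mathbb{P}(E_{k-1})$. Along a one-parameter subgroup, the affine coordinates of any of its points are linear combinations of functions $t^me^{\lambda t}$ with $\lambda\in\R$. They are bounded on $\R$, hence constant.
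\end{proof}

\subsection{The parabolic subalgebras of $\fg$}

Choose a Levi decomposition $\fg=\fs+\fr$, a Cartan involution $\theta$ of $\fs$ and an Iwasawa decomposition $\fs=\fs^\theta+\fa_0+\fn_0$. Let $\fs_\alpha$ be the restricted root spaces, and let $\fs_0$ be the centralizer of $\fa_0$ in $\fs$, which is of compact type. A subalgebra of $\fg$ is \emph{parabolic} if it contains a conjugate of $\fs_0+\fn_0+\fr$. Thus the parabolic subalgebras, $\fg$ included, are the preimages of those of $\fg/\fr$. They are self-normalizing, and they form $2^{\dim\fa_0}$ classes under inner automorphisms.

A parabolic subalgebra that contains $\fn_0$ is called \emph{standard}. It is the sum of $\fs_0+\fr$ and some root spaces. Indeed, by the Bruhat decomposition $\exp\fn_0$ has only one fixed point on each flag manifold. After conjugating our choices, we may assume that any given parabolic subalgebra is standard.

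For $\fq$ parabolic, let $\fj=\fj_\fq$ be the smallest ideal such that $\fq/\fj$ is of compact type. It is the sum of $[\fq,\rad\fq]$ and the non-compact simple ideals of a Levi subalgebra of $\fq$. Hence every quotient of $\fj$ of compact type is abelian. If $\fq$ is standard, then $\fj$ contains all the root spaces lying in $\fq$, because $\fa_0$ acts on them with non-zero real weights. The algebra
\[
\fc=\fc_\fq=[\fq,\fq]/\fj
\]
is compact semisimple. We denote by $\pi:\fq\to\fc$ the homomorphism obtained by projecting $\fq/\fj$ along its centre, and we put $\fk_\fq=\fk\cap\fq$.

\section{The homogeneous descriptions of $M$}\label{sec:groups}

\begin{lemma}\label{lem:parabolic}
Every transitive subalgebra $\fl$ lies in a smallest parabolic subalgebra $\fq=\fq(\fl)$. The normalizer $\fx$ of $\fl$ in $\fg$ satisfies $\fj_\fq\subset\fx\subset\fq$.
\end{lemma}

\begin{proof}
The algebra $\fb=\fa_0+\fn_0+[\fg,\fr]$ is triangular on $\fg$ over $\R$. In fact, $[\fg,\fr]$ annihilates the composition factors of $\fg$ by (A), and $\fa_0+\fn_0$ is triangular on every $\fs$-module. By \eqref{eq:orbit} and Lemma \ref{lem:fixed}, $\fb$ normalizes a conjugate of $\fl$. After conjugating our choices, we have $\fb\subset\fx$.

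The subspace $\fx/[\fg,\fr]$ of the reductive algebra $\fg/[\fg,\fr]$ is $\fa_0$-invariant. Therefore
\[
\fx=\big(\fx\cap(\fs_0+\fr)\big)+\sum_\alpha(\fx\cap\fs_\alpha).
\]
Suppose that $\alpha>0$ and $0\ne Y\in\fx\cap\fs_{-\alpha}$. Then $Y$ and $\theta Y$ generate a copy of $\mathfrak{sl}(2,\R)$ for which $\fs_\alpha$ has weight $2$. So $(\ad Y)^2:\fs_\alpha\to\fs_{-\alpha}$ is injective, hence bijective, and $\fs_{-\alpha}\subset\fx$.

Let $\fii\subset\fx$ be the subalgebra generated by $[\fg,\fr]$ and the root spaces lying in $\fx$. It is normalized by $\fs_0+\fr$, so $\fq=\fii+\fs_0+\fr$ is a standard parabolic subalgebra containing $\fx$. The algebra $\fq/\fii$ is a quotient of $(\fs_0+\fr)/[\fg,\fr]$, which is of compact type. Hence $\fj_\fq\subset\fii\subset\fx$.

Finally, $\fx=\fl+(\fx\cap\fk)$, so $\fx/\fl$ is of compact type. Since $\fa_0\subset\fx$, all the root spaces of $\fq$ lie in $\fl$. A parabolic subalgebra containing $\fl$ is therefore standard and contains $\fq$.
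\end{proof}

We record two consequences for a transitive subalgebra $\fl$:
\begin{equation}\label{eq:sameq}
\begin{aligned}
\fq(\fl')&=\fq(\fl) &&\text{if $\fl'$ is a transitive ideal of $\fl$},\\
\fq(\fl)&=\fq &&\text{if $\fq$ is parabolic and $\fj_\fq\subset\fl\subset\fq$}.
\end{aligned}
\end{equation}
The first holds because $\fl$ normalizes $\fl'$, and the second because $\fj_\fq$ contains the root spaces of $\fq$.

A \emph{skeleton} is a pair $\tau=(\fq,\fd)$, where $\fq$ is parabolic and $\fd$ is a semisimple subalgebra of $\fc_\fq$, such that
\begin{equation}\label{eq:skeleton}
\fg=\fq+\fk,\qquad \fc_\fq=\fd+\pi(\fk_\fq).
\end{equation}
We write $(\fq,\fd)\le(\fq',\fd')$ if $\fq=\fq'$ and $\fd$ is an ideal of $\fd'$. The word \emph{minimal} refers to this order. If $\fl$ is transitive and $\fq=\fq(\fl)$, then $\fq=\fl+\fk_\fq$. By (D), the pair $(\fq,\pi[\fl,\fl])$ is a skeleton, which we call the \emph{skeleton of $\fl$}.

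\begin{lemma}\label{lem:finite}
The group $K$ has finitely many orbits on the set of skeleta.
\end{lemma}

\begin{proof}
By \eqref{eq:orbit}, the transitive parabolic subalgebras form finitely many $K$-orbits. Fix one such subalgebra $\fq$, and let $C$ be the adjoint group of $\fc$. The identity component of the stabilizer of $\fq$ in $K$ acts on $\fc$ through a compact group $\bar K\subset C$ with Lie algebra $\pi(\fk_\fq)$. Let $(\fq,\fd)$ be a skeleton, and let $D\subset C$ be the compact connected subgroup with Lie algebra $\fd$. The set $\bar KD$ is compact, and it is open by \eqref{eq:skeleton}, so it equals $C$. Thus the $C$-orbit of $\fd$ is a $\bar K$-orbit, and (C) applies.
\end{proof}

\begin{remark}
Both conditions in \eqref{eq:skeleton} are factorizations of algebras of compact type. For the first, choose $\theta$ so that it fixes the projection $\bar\fk$ of $\fk$ to $\fs$. The condition then reads $\fs^\theta=\bar\fk+(\fs^\theta\cap\fq)$. All such factorizations were classified by Onishchik \cite{O62,O69}, so the skeleta of a given manifold can be read from his results. Our proofs do not use that classification.
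\end{remark}

We now attach a homogeneous geometry to each skeleton $\tau=(\fq,\fd)$. Let $\fa$ be the orthogonal complement of $\rad\fq\cap([\fq,\fq]+\fk_\fq)$ in $\rad\fq$. It is $\fk_\fq$-invariant and meets $[\fq,\fq]$ trivially. Hence
\begin{equation}\label{eq:a}
\fq=\fa\oplus([\fq,\fq]+\fk_\fq),\qquad [\fa,\fk_\fq]=0,\qquad [\fa,\fq]\subset\fj,\qquad \pi(\fa)=0 .
\end{equation}
Let $\fe=\fe_\tau$ be the preimage of $\fd$ in $[\fq,\fq]$. By (D), we have $[\fq,\fq]=\fe+[\fk_\fq,\fk_\fq]$. So
\[
V=V_0\oplus V_1,\qquad V_0=\ev\fa,\qquad V_1=\ev\fe=\ev[\fq,\fq],
\]
is a $\fk_\fq$-invariant splitting that depends only on $\fq$. We put
\[
\fl_\tau=\fa\oplus\fe,\qquad \fh_\tau=\fe\cap\fk .
\]
By \eqref{eq:a} and \eqref{eq:sameq}, $\fl_\tau$ is a transitive subalgebra with isotropy algebra $\fh_\tau$ and skeleton $\tau$.

Let $\fg_\tau\subset\fq$ be the preimage under $\pi$ of the normalizer of $\fd$ in $\fc$, and let $\fk_\tau=\fg_\tau\cap\fk$. Then $\fg_\tau=\fl_\tau+\fk_\tau$, and both $\fe$ and $\fl_\tau$ are ideals of $\fg_\tau$. If $\fz_\tau$ is the orthogonal complement of the ideal $\fh_\tau$ in $\fk_\tau$, we have
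\[
\fk_\tau=\fh_\tau\oplus\fz_\tau,\qquad [\fh_\tau,\fz_\tau]=0,\qquad \fg_\tau=\fz_\tau\ltimes\fl_\tau .
\]
Finally, let $\sigma_\tau$ be the section whose image is the sum of $\fa$ and the orthogonal complement of $\fh_\tau$ in $\fe$. It is $\fk_\tau$-equivariant, hence reductive for $\fl_\tau$. All these constructions commute with the action of $K$.

A transitive subalgebra with skeleton $\tau$ need not contain $\fe$. The key point is that it always contains $\fh_\tau$.

\begin{lemma}\label{lem:key}
Let $\fl$ be a transitive subalgebra with skeleton $\tau$, and let $\hat\fl=\fl+\fj$. Then $\fe\subset\hat\fl$ and
\[
\fh_\tau\subset[\hat\fl,\hat\fl]\subset\fl\cap\fe .
\]
\end{lemma}

\begin{proof}
The derived algebra of $\hat\fl/\fj$ is $\fd$, so $[\hat\fl,\hat\fl]\subset\fe\subset\hat\fl$. By Lemma \ref{lem:parabolic}, $\fl$ is an ideal of $\hat\fl$. The algebra $\hat\fl/\fl$ is a quotient both of $\hat\fl\cap\fk$ and of $\fj$. It is therefore abelian, that is, $[\hat\fl,\hat\fl]\subset\fl$.

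It remains to prove that $\fh_\tau\subset[\hat\fl,\hat\fl]$. By (B), applied to the stabilizer of $\fq$ in $K$, there is a Levi decomposition $\fq=\fs'+\fr'$ with $[\fk_\fq,\fs']\subset\fs'$. We have $\fe=(\fe\cap\fs')\oplus[\fq,\fr']$. The first summand is semisimple, so
\begin{equation}\label{eq:levi}
\fe\cap\fs'\subset[\hat\fl,\hat\fl].
\end{equation}

Write $Y\in\fk_\fq$ as $Y_s+Y_r$, with $Y_s\in\fs'$ and $Y_r\in\fr'$. Then $[Y_r,\fs']\subset\fs'\cap\fr'=0$, so $Y\mapsto Y_r$ is a homomorphism. Its image $\ft$ is solvable and of compact type, hence abelian. In particular, $[\fk_\fq,\fk_\fq]\subset\fs'$. The operator $\ad Y_s$ agrees with $\ad Y$ on $\fs'$. So it is semisimple on $\fs'$, and therefore on the $\fs'$-module $\fq$. It commutes with $\ad Y$, so $\ad Y_r$ is also semisimple on $\fq$.

It follows that the reductive algebra $\fw=\fs'\oplus\ft$, which contains $\fk_\fq$, acts completely reducibly on $\fr'$. We write $\fr'=\fr_0\oplus\fr_1$, where $\fr_0=(\fr')^{\fw}$ and $\fr_1=[\fw,\fr']\subset\fj$. Since $[\fr_0,\fr_1]\subset\fr_1$, we get
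\[
[\fq,\fr']=\fr_1+[\fr_0,\fr_0]+[\fr_1,\fr_1].
\]
The three summands are $\fw$-modules, and the first has no non-zero invariant vectors. If $Y\in\fh_\tau$, then $Y_s\in\fe\cap\fs'$, and $Y_r$ is an invariant vector of $[\fq,\fr']$. Hence
\[
\fh_\tau\subset(\fe\cap\fs')+[\fr_0,\fr_0]+[\fj,\fj].
\]

By \eqref{eq:levi}, only the middle term needs attention. Given $A,A'\in\fr_0$, choose $Y,Y'\in\fk_\fq$ such that $A+Y$ and $A'+Y'$ lie in $\fl$. Their bracket is
\[
[A,A']+[Y,Y']\in[\hat\fl,\hat\fl]\subset\fe .
\]
As $[A,A']\in\fj\subset\fe$, we obtain $[Y,Y']\in\fe\cap\fs'$. Now \eqref{eq:levi} gives $[A,A']\in[\hat\fl,\hat\fl]$.
\end{proof}

Let $\fy$ be a subalgebra of $\fz_\tau$, and let $\psi:V\to\fz_\tau$ be a linear map whose image is abelian and commutes with $\fy$. We also regard $\psi$ as a map on $\fl_\tau$, by composing it with $\ev$. We call $(\fy,\psi)$ a \emph{modification} of $\tau$ if
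\begin{equation}\label{eq:mod}
\psi\big([\fa,\fa]+[\ff,\fe]\big)=0,\qquad\text{where}\quad
\ff=\fe+\fy+\psi(V_1)+\{A+\psi A:A\in\fa\}.
\end{equation}
Note that $[\fa,\fa]+[\ff,\fe]\subset\fe$.

\begin{remark}
Equation \eqref{eq:mod} is solved by successive linear choices. Given $\fy$, take an abelian subalgebra $\ft$ of its centralizer in $\fz_\tau$, any linear map $\psi|_{V_0}:V_0\to\ft$, and a subspace $\ft_1\subset\ft$. With $\ft_1$ in place of $\psi(V_1)$, equation \eqref{eq:mod} becomes a linear condition on $\psi|_{V_1}:V_1\to\ft_1$. This procedure yields all the modifications.
\end{remark}

\begin{theorem}\label{thm:groups}
Let $\tau$ be a skeleton. The transitive subalgebras whose skeleton is $\ge\tau$ are exactly the algebras
\[
\fl(\tau,\fy,\psi)=\fy\oplus\{X+\psi X:X\in\fl_\tau\},
\]
where $(\fy,\psi)$ is a modification of $\tau$. The isotropy algebra of $\fl(\tau,\fy,\psi)$ is $\fh_\tau\oplus\fy$. In particular, up to conjugation by $K$, all connected transitive subgroups of $G$ arise in this way from finitely many minimal skeleta.
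\end{theorem}

\begin{proof}
Let $(\fy,\psi)$ be a modification and $\fl=\fl(\tau,\fy,\psi)$. By \eqref{eq:a} and \eqref{eq:mod},
\begin{equation}\label{eq:ff}
[\ff,\ff]=[\fy,\fy]+[\fa,\fa]+[\ff,\fe]\subset\fl\subset\ff .
\end{equation}
So $\ff$ is a subalgebra and $\fl$ is an ideal of it. Clearly $\fl$ is transitive and $\fl\cap\fk=\fh_\tau\oplus\fy$. By \eqref{eq:sameq}, $\fq(\fl)=\fq(\ff)=\fq$. Moreover, $\pi(\fl)$ normalizes $\fd$ and contains $\pi[\fe,\fe]=\fd$. Thus the skeleton of $\fl$ is $\ge\tau$.

Conversely, let $\fl$ have skeleton $\tau'\ge\tau$. Then $\fd$ is an ideal of $\pi(\fl)$, so $\fl\subset\fg_\tau$. Lemma \ref{lem:key} gives $\fh_\tau\subset\fh_{\tau'}\subset\fl$, and hence $\fg_\tau=\fl+\fk_\tau=\fl+\fz_\tau$. Put $\fy=\fl\cap\fz_\tau$. For each $X\in\fl_\tau$ there is a unique $\psi X\in\fz_\tau$, orthogonal to $\fy$, such that $X+\psi X\in\fl$. The algebra $\fl$ is the sum of $\fy$ and the graph of $\psi$. The map $\psi$ vanishes on $\fl\cap\fl_\tau\supset\fh_\tau$, so it descends to $V$.

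The projection $p:\fg_\tau\to\fz_\tau$ is a homomorphism, and $p(\fl)=\fy\oplus\psi(V)$. Since $\fe_\tau\subset\fe_{\tau'}$ have the same image in $V$, we have $\fe_{\tau'}=\fe_\tau+\fh_{\tau'}$. By Lemma \ref{lem:key},
\[
[p(\fl),p(\fl)]\subset p(\fe_{\tau'})=p(\fh_{\tau'})\subset p(\fl\cap\fk)=\fy .
\]
So the orthogonal complement $\psi(V)$ of $\fy$ in $p(\fl)$ is central in $p(\fl)$. In particular, the equality in \eqref{eq:ff} holds. Finally, $\ff=\fl+\fe_\tau\subset\hat\fl$, so $[\ff,\ff]\subset\fl$ by Lemma \ref{lem:key}. Hence $[\fa,\fa]+[\ff,\fe_\tau]\subset\fl\cap\fl_\tau$, which proves \eqref{eq:mod}.

The last assertion follows from Lemma \ref{lem:finite}.
\end{proof}

\section{The homogeneous structure tensors of $M$}\label{sec:tensors}

We denote by $S^\tau$ the tensor that \eqref{eq:koszul} assigns to $\sigma_\tau$.

\begin{theorem}\label{thm:tensors}
Let $(\fy,\psi)$ be a modification of a skeleton $\tau$, and let $\fh=\fh_\tau\oplus\fy$. The reductive sections for $\fl(\tau,\fy,\psi)$ are the maps $\sigma_\tau+\psi+\varphi$ with $\varphi\in\Hom_\fh(V,\fh)$. Their homogeneous structures are
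\begin{equation}\label{eq:S}
S_vw=S^\tau_vw+\psi(v)w+\varphi(v)w,\qquad v,w\in V.
\end{equation}
Every homogeneous structure on $M$ has this form for a minimal skeleton $\tau$.
\end{theorem}

\begin{proof}
The algebra $\fh$ lies in $\ff$ and commutes with $\fa$, so $\psi[\fh,\fl_\tau]=0$ by \eqref{eq:mod}. Also $[\fh,\psi(V)]=0$. Hence $\psi$ is $\fh$-equivariant, and $\sigma_\tau+\psi$ is reductive for $\fl(\tau,\fy,\psi)$. The other reductive sections are obtained by adding elements of $\Hom_\fh(V,\fh)$. Formula \eqref{eq:S} follows from \eqref{eq:wang}, and the last assertion from Theorem \ref{thm:groups}.
\end{proof}

The component of $S$ in the linear class of Tricerri and Vanhecke is determined by the form $\mathrm{c}_{12}(S)(v)=\sum_ig(S_{e_i}e_i,v)$, where $(e_i)$ is an orthonormal basis. It turns out to depend only on the parabolic subalgebra. For a transitive parabolic $\fq$, we define $\chi_\fq\in V^*$ by
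\[
\chi_\fq(\ev X)=\tr(\ad X|_\fq),\qquad X\in\fq .
\]
This is well defined because $\fk_\fq$ acts by skew-symmetric maps.

\begin{proposition}\label{prop:trace}
If $S$ comes from a reductive section for $\fl$, then $\mathrm{c}_{12}(S)=\chi_{\fq(\fl)}$. In particular, $\mathrm{c}_{12}(S)$ takes finitely many values up to the action of $K$. If $\fq'\subsetneq\fq$ are transitive parabolic subalgebras, then $\chi_{\fq'}\ne\chi_\fq$.
\end{proposition}

\begin{proof}
Since $[\sigma v,\fh]\subset\fm$, formula \eqref{eq:koszul} shows that $\mathrm{c}_{12}(S)(v)$ is the trace of $\ad\sigma v$ on $\fl$. Let $\fq=\fq(\fl)$. By Lemma \ref{lem:key}, $\fl$ acts trivially on $\hat\fl/\fl$. It acts with trace zero on $\fq/\hat\fl$, because $\fq/\fj$ is of compact type. So the traces on $\fl$ and on $\fq$ agree.

For the last assertion, we take $\fq'$ standard. Then $\fq/\fq'$ is a non-zero sum of negative root spaces. For $A$ in the positive chamber of $\fa_0$ we get $\chi_\fq(\ev A)<\chi_{\fq'}(\ev A)$.
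\end{proof}

\section{The holonomy algebras on $M$}\label{sec:hol}

We first find the skeleta that lie below a given $\tau=(\fq,\fd)$. Let $\fd=\bigoplus_{i\in I}\fd_i$ be the decomposition into simple ideals. Each $\fd_i$ is a direct factor of $\pi(\fg_\tau)$, so $\pi$ induces homomorphisms $\pi_i:\fg_\tau\to\fd_i$. For $J\subset I$ we put
\[
\tau^J=\Big(\fq,\ \bigoplus_{i\notin J}\fd_i\Big).
\]

If $\pi_i(\fh_\tau)=\fd_i$, then $\pi_i$ maps exactly one simple ideal of $\fh_\tau$ isomorphically onto $\fd_i$. It annihilates the orthogonal complement of that ideal in $\fk_\tau$, since the two commute. Let $\fh_1,\dots,\fh_m$ be the distinct simple ideals of $\fh_\tau$ that occur in this way. We write
\[
I_j=\{i\in I:\pi_i(\fh_j)=\fd_i\},\qquad \fh_\tau=\fh_0\oplus\fh_1\oplus\dots\oplus\fh_m ,
\]
where $\fh_0$ is the complementary ideal. The sets $I_1,\dots,I_m$ are non-empty and disjoint.

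\begin{lemma}\label{lem:below}
With the notation above, the following hold.
\begin{enumerate}
\item $\tau^J$ is a skeleton if and only if $J\subset I_1\cup\dots\cup I_m$ and $|J\cap I_j|\le1$ for all $j$. Such a skeleton is minimal if and only if $|J\cap I_j|=1$ for all $j$, and then $\fh_{\tau^J}=\fh_0$.
\item Let $\fl$ have skeleton $\tau$, and let $\fii$ be a transitive ideal of $\fl$. Then $\fii$ has skeleton $\tau^J$, where $J=\{i:\pi_i(\fii)=0\}$. Moreover, $\fii$ contains $\fh_{\tau'}$ for every minimal skeleton $\tau'\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the surjection $(\pi_i)_{i\in J}:\fl_\tau\to\bigoplus_{i\in J}\fd_i$. If $\tau^J$ is a skeleton, the kernel is $\fl_{\tau^J}$, which is transitive. If the kernel is transitive, its sum with $\fk_\fq$ is $\fq$, and applying $\pi$ shows that $\tau^J$ is a skeleton. So $\tau^J$ is a skeleton if and only if $\fh_\tau$ maps onto $\bigoplus_{i\in J}\fd_i$. This is the stated condition on $J$. The algebra $\fh_{\tau^J}$ is then the sum of $\fh_0$ and the ideals $\fh_j$ with $J\cap I_j=\emptyset$. This proves the first part.

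For the second, $\fq(\fii)=\fq$ by \eqref{eq:sameq}, and $\pi(\fii)$ is an ideal of $\pi(\fl)=\fd\oplus Z(\pi(\fl))$. So the skeleton of $\fii$ is $\tau^J$. The first part and Lemma \ref{lem:key} give $\fh_{\tau'}=\fh_0\subset\fh_{\tau^J}\subset\fii$.
\end{proof}

Next we define the integer that enters the holonomy criterion. The algebra $\fz_\tau$ acts on
\[
W=\fl_\tau/[\fl_\tau,\fl_\tau].
\]
Let $\fy$ be a subalgebra of $\fz_\tau$. If $W^\fy=0$, we put $b(\tau,\fy)=0$. Otherwise, we put
\[
b(\tau,\fy)=\min\big\{\dim W^{\fy+\R Z}:\ Z\in\fz_\tau,\ [Z,\fy]=0,\ W^{\fy+\R Z}\ne0\big\}.
\]

\begin{lemma}\label{lem:ab}
Fix $\tau$ and $\fy$. Among the algebras $\fl=\fl(\tau,\fy,\psi)$, the least value of $\dim\fl/[\fl,\fl]$ is $\dim Z(\fy)+b(\tau,\fy)$.
\end{lemma}

\begin{proof}
For a subalgebra $\fy'\subset\fz_\tau$, let $E(\fy')=[\fl_\tau+\fy',\fl_\tau]$. This subspace lies in $\fe$ and has codimension $\dim W^{\fy'}$ in $\fl_\tau$.

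Given a modification $(\fy,\psi)$, take $\fy'=\fy+\psi(V)$. Then $[\fl,\fl]\subset[\fy,\fy]\oplus E(\fy')$, so
\begin{equation}\label{eq:ab}
\dim\fl/[\fl,\fl]\ge\dim Z(\fy)+\dim W^{\fy'},
\end{equation}
with equality if $\psi=0$. This settles the case $W^\fy=0$.

Suppose that $W^\fy\ne0$. We claim that $W^{\fy'}\ne0$. This is clear if $\psi=0$. If $\fa\ne0$, it follows from $E(\fy')\subset\fe$. If $\fa=0$ and $\psi\ne0$, it holds because $\psi$ vanishes on $E(\fy')$, by \eqref{eq:mod}. Moreover, $W^{\fy'}=W^{\fy+\R Z}$ for a generic element $Z$ of the abelian algebra $\psi(V)$. So $\dim W^{\fy'}\ge b(\tau,\fy)$, and \eqref{eq:ab} gives the lower bound.

To attain it, take $Z$ realizing the minimum, and put $\fy'=\fy+\R Z$ and $E=E(\fy')$. Choose a $\fy'$-invariant vector $X\in\fl_\tau\setminus E$, and $\lambda\in\fl_\tau^*$ with $\lambda(E)=0$ and $\lambda(X)=1$. The subspace $U=[Z,\fl_\tau]\subset E$ is preserved by $\ad X$, and $\ad Z$ is invertible on it. Take $c$ so large that $\ad(X+cZ)$ is invertible on $U$, and put
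\[
\psi(Y)=c\lambda(Y)Z,\qquad Y\in\fl_\tau .
\]
Lemma \ref{lem:key}, applied to $\fl_\tau$, gives $\fh_\tau\subset E$, so $\psi$ descends to $V$. It satisfies \eqref{eq:mod} because it vanishes on $E$.

The algebra $\fl=\fl(\tau,\fy,\psi)$ contains $X+cZ$ and $U$. Hence $U\subset[\fl,\fl]$. Modulo $U$, we have $[Y+\psi Y,Y'+\psi Y']\equiv[Y,Y']$ for $Y,Y'\in\fl_\tau$. Also $[y,Y+\psi Y]=[y,Y]$ for $y\in\fy$. Therefore $[\fl,\fl]=[\fy,\fy]\oplus E$, and equality holds in \eqref{eq:ab}.
\end{proof}

\begin{theorem}\label{thm:hol}
A subalgebra $\fh\subset\so(V)$ is the holonomy algebra of a canonical connection on $M$ if and only if there are a minimal skeleton $\tau$ and a subalgebra $\fy\subset\fz_\tau$ such that
\begin{enumerate}
\item $\fh=\fh_\tau\oplus\fy$, and
\item the $\fh$-module $V$ contains a submodule isomorphic to $\fy\oplus\R^{b(\tau,\fy)}$.
\end{enumerate}
Here $\fh$ acts on $\fy$ by the adjoint representation and on $\R^{b(\tau,\fy)}$ trivially.
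\end{theorem}

\begin{proof}
The simple ideals of $\fy$ are non-trivial, irreducible and pairwise inequivalent $\fh$-modules. So the second condition says that each of them occurs in $V$ and that
\begin{equation}\label{eq:ineq}
\dim V^\fh\ge\dim Z(\fy)+b(\tau,\fy).
\end{equation}

Let $\sigma\in\cS$, and write $\fl=\fl_\sigma$ as $\fl(\tau,\fy,\psi)$ with $\tau$ minimal. By \eqref{eq:hol}, the holonomy algebra is $\fh=\fh_\tau\oplus\fy$. Since $\sigma(V)$ generates $\fl$, the equivariant map $V\to\fl/[\fl,\fl]$ is onto. Its target is a trivial module, so Lemma \ref{lem:ab} gives \eqref{eq:ineq}. If $\fy_1$ is a simple ideal of $\fy$, the composition of projections $\fl\to\fy+\psi(V)\to\fy_1$ is an $\fh$-equivariant surjective homomorphism. It cannot vanish on $\sigma(V)$, so $\fy_1$ occurs in $V$.

Conversely, assume the two conditions. By Lemma \ref{lem:ab} and \eqref{eq:ineq}, there is an algebra $\fl=\fl(\tau,\fy,\psi)$ with $\dim\fl/[\fl,\fl]\le\dim V^\fh$. Its reductive sections form an affine space $\mathcal{A}$. It suffices to find $\sigma\in\mathcal{A}$ with $\fl_\sigma=\fl$. If $\fl_\sigma\ne\fl$, then $\sigma(V)$ lies in a maximal ideal of $\fl$. So either $V\to\fl/[\fl,\fl]$ is not onto, or $\sigma(V)$ lies in one of the finitely many ideals $\fii$ with $\fl/\fii$ simple. Each of these conditions defines an algebraic subset of $\mathcal{A}$, and we check that each subset is proper.

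First, $\fl^\fh$ maps onto $\fl/[\fl,\fl]$, and $\sigma(V^\fh)$ can be any complement of $Z(\fh)$ in $\fl^\fh$. A generic subspace of $\fl^\fh$ of dimension $\dim V^\fh$ is such a complement, and it maps onto $\fl/[\fl,\fl]$.

Second, suppose that $\sigma(V)\subset\fii$ with $\fl/\fii$ simple. Then $\fii$ is a transitive ideal, so it contains $\fh_\tau$ by Lemma \ref{lem:below}. Hence $\fy$ maps onto $\fl/\fii$, and some simple ideal $\fy_1$ of $\fy$ maps isomorphically onto it. By hypothesis, there is a non-zero equivariant map $\varphi:V\to\fy_1$. The section $\sigma+\varphi$ lies in $\mathcal{A}$, and its image is not contained in $\fii$.

A finite union of proper algebraic subsets cannot cover $\mathcal{A}$, so the required $\sigma$ exists.
\end{proof}

\section{The description of the moduli space}\label{sec:moduli}

We keep the notation introduced before Lemma \ref{lem:below}. For $i\in I_j$, we put
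\[
\omega_i=(\pi_i|_{\fh_j})^{-1}\circ\pi_i:\fg_\tau\to\fh_j,\qquad
\varphi_i=-\omega_i\circ\sigma_\tau\in\Hom(V,\fh_j).
\]
The homomorphism $\omega_i$ restricts to the orthogonal projection of $\fk_\tau$ onto $\fh_j$. In particular, $\varphi_i$ is $\fk_\tau$-equivariant. If a section $\sigma$ takes values in $\fg_\tau$, then $\sigma-\sigma_\tau$ takes values in $\fk_\tau$. Denoting its $\fh_j$-component by $x_j(\sigma)$, we have
\begin{equation}\label{eq:vertex}
\pi_i\circ\sigma=0\iff x_j(\sigma)=\varphi_i\qquad(i\in I_j).
\end{equation}

Let $\Delta_j$ be the convex hull of $\{\varphi_i:i\in I_j\}$. These points are affinely independent. Indeed, if $\sum c_i=0$ and $\sum c_i\varphi_i=0$, then $\sum c_i\omega_i$ vanishes on $\fh_\tau$ and on $\sigma_\tau(V)$. Since $\fl_\tau$ maps onto $\fd$, all $c_i$ are zero. The spaces $\Hom(V,\fh_j)$ are mutually orthogonal in $\Hom(V,\fk)$, so
\[
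P_\tau=\sigma_\tau+\Delta_1+\dots+\Delta_m
\]
is an orthogonal product of simplices, of dimension $\sum_j(|I_j|-1)$.

If $\tau^J$ is a skeleton, then
\[
\sigma_{\tau^J}=\sigma_\tau+\sum_{i\in J}\varphi_i .
\]
In fact, by \eqref{eq:a} and \eqref{eq:vertex}, the right-hand side maps $V_0$ to $\fa$ and $V_1$ to the orthogonal complement of $\fh_{\tau^J}$ in $\fe_{\tau^J}$. By Lemma \ref{lem:below}, the vertices of $P_\tau$ are therefore the sections $\sigma_{\tau'}$ of the minimal skeleta $\tau'\le\tau$. Consequently, $P_{\tau^J}$ is the face
\begin{equation}\label{eq:face}
P_{\tau^J}=\{\sigma\in P_\tau:\ x_j(\sigma)=\varphi_i\text{ whenever }i\in J\cap I_j\}.
\end{equation}

We define
\[
\cB=\bigcup_\tau P_\tau ,
\]
which is compact by Lemma \ref{lem:finite}. Let $\cS_\tau$ be the set of sections that are reductive for some transitive subalgebra with skeleton $\tau$. These sets cover $\cS$. The points of $P_\tau$ are reductive for $\fl_\tau$, so $P_\tau\subset\cS_\tau$. We write $\tau(\sigma)$ for the skeleton of $\fl_\sigma$. By Lemma \ref{lem:below},
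\begin{equation}\label{eq:own}
\tau(\sigma)=\tau^J,\quad J=\{i:\pi_i\circ\sigma=0\},\qquad\text{for }\sigma\in\cS_\tau .
\end{equation}

\begin{lemma}\label{lem:closed}
Each set $\cS_\tau$ is closed.
\end{lemma}

\begin{proof}
Let $\sigma_\nu\to\sigma$, where $\sigma_\nu$ is reductive for an algebra $\fl_\nu$ with skeleton $\tau=(\fq,\fd)$. Passing to a subsequence, the algebras $\fl_\nu\cap\fk$ converge in a Grassmannian to a subalgebra $\fh\subset\fk$. Then $\fl_\nu$ converges to the transitive subalgebra $\fl=\fh\oplus\sigma(V)\subset\fq$, and $\sigma$ is reductive for $\fl$.

We have $\fq(\fl)\subset\fq$. As $\mathrm{c}_{12}$ is continuous, Proposition \ref{prop:trace} gives first $\chi_{\fq(\fl)}=\chi_\fq$ and then $\fq(\fl)=\fq$. By Lemma \ref{lem:key}, $[\fe,\fe]\subset\fl_\nu$ and $[\fl_\nu,\fl_\nu]\subset\fe$. Both inclusions pass to the limit, so $\pi[\fl,\fl]=\fd$. Hence $\fl$ has skeleton $\tau$.
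\end{proof}

\begin{lemma}\label{lem:rho}
For $\sigma\in\cS_\tau$, let $\rho(\sigma)$ be the point of $P_\tau$ nearest to $\sigma$. Then $\rho(\sigma)$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
Since $P_\tau$ is an orthogonal product, $x_j(\rho(\sigma))$ is the point of $\Delta_j$ nearest to $x_j(\sigma)$. Take $J$ as in \eqref{eq:own}. If $i\in J\cap I_j$, then $x_j(\sigma)=\varphi_i$ by \eqref{eq:vertex}, and so $x_j(\rho(\sigma))=\varphi_i$. By \eqref{eq:face}, $\rho(\sigma)$ lies in $P_{\tau(\sigma)}\subset P_\tau$. It is therefore the point of $P_{\tau(\sigma)}$ nearest to $\sigma$.
\end{proof}

\begin{lemma}\label{lem:betti}
If $\dim P_\tau=d$, then $M$ is diffeomorphic to $C\times M'$, where $M'$ is a manifold and $C$ is a product of $d$ compact simple Lie groups. In particular, $d\le b_3(M)$.
\end{lemma}

\begin{proof}
Let $L$ and $C_j$ be the simply connected groups with Lie algebras $\fl_\tau$ and $\fh_j$. Then $M=L/H$, and $H$ is connected because $M$ is simply connected. For $i\in I_j$, the maps $\omega_i$ integrate to homomorphisms $f_i:L\to C_j$, which all agree on $H$. Choose $i_j\in I_j$ for each $j$, and put $C=\prod_jC_j^{|I_j|-1}$. We obtain a well-defined map
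\[
F:M\to C,\qquad F(xH)=\big(f_i(x)f_{i_j}(x)^{-1}\big)_{1\le j\le m,\ i\in I_j\setminus\{i_j\}} .
\]
By Levi's theorem, the surjection $\fl_\tau\to\fd$ splits. So there is a homomorphism $\iota:C\to L$ such that $f_{i_j}\circ\iota$ is trivial and the other maps $f_i\circ\iota$ are the coordinate projections. Then $F(\iota(c)p)=cF(p)$ for $c\in C$ and $p\in M$. Hence $F$ is a submersion, and $(c,p)\mapsto\iota(c)p$ is a diffeomorphism from $C\times F^{-1}(1)$ onto $M$. Finally, $b_3(C)=d$.
\end{proof}

\begin{theorem}\label{thm:moduli}
With the notation above, the following hold.
\begin{enumerate}
\item The compact set $\cB$ is a $K$-equivariant strong deformation retract of $\cS$.
\item The moduli space $\cM$ deformation retracts onto $\cB/K$, which is a finite CW complex of dimension at most $b_3(M)$.
\item The components of $\cM$ correspond bijectively to the classes of minimal skeleta, for the equivalence relation generated by being $K$-conjugate and by lying below a common skeleton.
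\item If $b_3(M)=0$, then the components of $\cM$ are contractible, and they correspond bijectively to the $K$-orbits of minimal skeleta.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma\in\cS_\tau$. Let $D_{s,t}$ be the endomorphism of $V$ that multiplies $V_0$ by $s$ and $V_1$ by $t$. It commutes with $\fk_\fq$ and depends only on $\fq=\fq(\fl_\sigma)$. By Lemma \ref{lem:rho}, the section
\[
H_{s,t}(\sigma)=\rho(\sigma)+(\sigma-\rho(\sigma))\circ D_{s,t}
\]
does not depend on $\tau$. The map $H$ is $K$-equivariant, and it is continuous on $[0,1]^2\times\cS_\tau$ for each $\tau$. Let $\tau_1,\dots,\tau_k$ represent the $K$-orbits of skeleta. By Lemma \ref{lem:closed} and the compactness of $K$, the action gives a proper surjection $\bigsqcup_lK\times\cS_{\tau_l}\to\cS$. It follows that $H$ is continuous on $[0,1]^2\times\cS$.

We claim that $H_{s,t}(\sigma)\in\cS$ whenever $s=1$ or $t=0$. By Theorems \ref{thm:groups} and \ref{thm:tensors}, $\sigma=\sigma_\tau+\psi+\varphi$, where $(\fy,\psi)$ is a modification of $\tau$, $\fh=\fh_\tau\oplus\fy$ and $\varphi\in\Hom_\fh(V,\fh)$. Also $\rho(\sigma)=\sigma_\tau+\varphi'$, with $\varphi'\in\Hom_{\fk_\tau}(V,\fh_\tau)$. Thus
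\[
H_{s,t}(\sigma)=\sigma_\tau+\psi\circ D_{s,t}+\big(\varphi'+(\varphi-\varphi')\circ D_{s,t}\big),
\]
and the last term lies in $\Hom_\fh(V,\fh)$. It remains to see that $(\fy,\psi\circ D_{s,t})$ satisfies \eqref{eq:mod}. If $t=0$, this is clear because the map vanishes on $\fe$. If $s=1$ and $t\ne0$, then $\ff$ does not change and the restriction to $\fe$ is multiplied by $t$. The claim follows.

We now let $(s,t)$ go from $(1,1)$ to $(1,0)$ and then to $(0,0)$. This deforms the identity of $\cS$ into $\rho$. The points of $\cB$ stay fixed, because $P_\tau\subset\cS_\tau$. This proves the first statement.

Let $\sigma$ be a relatively interior point of a face $F$ of $P_\tau$. By \eqref{eq:vertex}, \eqref{eq:face} and \eqref{eq:own}, $\sigma$ lies in the face $P_{\tau(\sigma)}$. So $F$ is the smallest face of $P_{\tau(\sigma)}$ containing $\sigma$, and it is determined by $\sigma$. Hence the open faces of the polytopes $P_\tau$ form a partition of $\cB$. The group $K$ permutes them by affine maps, with finitely many orbits. After barycentric subdivision, an element of $K$ that preserves a simplex fixes it pointwise. The orbits of simplices are then the cells of a finite CW structure on the compact Hausdorff space $\cB/K$. Lemma \ref{lem:betti} bounds its dimension, and the second statement is proved.

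If $\tau$ is minimal, then $\tau(\sigma_\tau)=\tau$ by \eqref{eq:own}. So the vertices of the polytopes correspond bijectively to the minimal skeleta. Two of them are vertices of a common polytope exactly when their skeleta lie below a common skeleton. This gives the third statement. If $b_3(M)=0$, every $P_\tau$ is a point and $\cB/K$ is finite, which gives the fourth.
\end{proof}

\begin{corollary}\label{cor:kahler}
On a simply connected homogeneous K\"ahler manifold, every component of the moduli space of homogeneous K\"ahler structures is contractible. Each component contains, up to isomorphism, exactly one structure $S^\tau$ with $\tau$ minimal.
\end{corollary}

\begin{proof}
By the theorem of Dorfmeister and Nakajima \cite{DN}, $M$ is diffeomorphic to the product of a bounded homogeneous domain, a complex vector space and a complex flag manifold. The first two factors are contractible, and the third has no cohomology in odd degree. Hence $b_3(M)=0$.
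\end{proof}

\begin{corollary}\label{cor:solv}
Suppose that $G$ has a transitive solvable subgroup, and let $r$ be the real rank of $\fg/\rad\fg$. Then the minimal skeleta are the pairs $(\fq,0)$, where $\fq$ is any parabolic subalgebra. The space $\cS$ has exactly $2^r$ components, which deformation retract onto the $2^r$ flag manifolds of $\fg/\rad\fg$. The components of $\cM$ are contractible.
\end{corollary}

\begin{proof}
Let $\fl$ be a transitive solvable subalgebra. By the proof of Lemma \ref{lem:parabolic}, it contains the root spaces of $\fq(\fl)$. It cannot contain two opposite root spaces, so $\fq(\fl)$ is a minimal parabolic subalgebra. Thus every parabolic $\fq$ contains a conjugate $\fl'$ of $\fl$. In particular, $\fq$ is transitive and $\fc_\fq=\pi(\fl')+\pi(\fk_\fq)$. Since $\pi(\fl')$ is abelian, (D) shows that $(\fq,0)$ is a skeleton.

Each skeleton therefore lies above exactly one minimal skeleton, and $\fq\mapsto\sigma_{(\fq,0)}$ is a $K$-equivariant bijection from the space of parabolic subalgebras onto $\cB$. Both spaces are finite unions of compact orbits, so this map is a homeomorphism.
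\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Complex hyperbolic space and Euclidean space}

Let $M=\CH(n)$ and $\Xi=\{J\}$. By Corollary \ref{cor:solv}, there are two minimal skeleta up to $K$. The first gives the symmetric description. For the second, with the usual inner product on $\su(n,1)$, we have $\fl_\tau=\fa_0+\fn_0$, $\fh_\tau=0$, $\fz_\tau=\fu(n-1)$ and $b=1$. By Theorem \ref{thm:hol}, a subalgebra $\fy\subset\fu(n-1)$ is a holonomy algebra if and only if it embeds in $\fn_0$ as a $\fy$-module. This is the condition behind the inequalities of \cite[Theorem 5.4]{CC}.

Let $M=\R^n$ and $\Xi=\emptyset$, with $n\ge2$. There is one minimal skeleton, so $\cS$ is contractible. We have $\fl_\tau=W=\R^n$ and $\fz_\tau=\so(n)$. Given $\fy\subset\so(n)$, put $f=\dim V^\fy$. Then $b=0$ if $f=0$, $b=1$ if $f$ is odd, and $b=2$ otherwise. So $\fy$ is a holonomy algebra if and only if each of its simple ideals occurs in the $\fy$-module $\R^n$ and
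\[
\dim Z(\fy)\le\max\big\{0,\,2\lfloor (f-1)/2\rfloor\big\}.
\]

\subsection{A K\"ahler product}

\begin{proposition}
The moduli space of homogeneous K\"ahler structures on $\mathbb{C}P^1\times\CH(n)$ has $1+p(n-1)$ components, where $p$ is the partition function.
\end{proposition}

\begin{proof}
Here $\fg=\su(2)\oplus\su(n,1)$. For $\fq=\fg$ we have $\fc=\su(2)$ and $\pi(\fk_\fq)=\fu(1)$, so there is one skeleton. For a proper parabolic subalgebra, $\fc=\su(2)\oplus\su(n-1)$ and $\pi(\fk_\fq)=\fu(1)\oplus\su(n-1)$. A semisimple $\fd$ defines a skeleton if and only if it projects onto $\su(2)$. The minimal ones are the graphs of the homomorphisms $\su(2)\to\su(n-1)$. Their orbits correspond to the classes of complex representations of $\su(2)$ of dimension $n-1$, and there are $p(n-1)$ of these. Now apply Corollary \ref{cor:kahler}.
\end{proof}

\subsection{Products of $3$-spheres}

Our last example shows that a bound growing linearly with $b_3(M)$ is needed in Theorem \ref{thm:moduli}.

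\begin{proposition}
Let $M$ be a product of $3k$ round $3$-spheres of pairwise different radii, and let $\Xi=\emptyset$. If $k=1$, then $\cM$ is homotopy equivalent to a bouquet of three circles. For every $k$, we have $H_k(\cM;\mathbb{Q})\ne0$.
\end{proposition}

\begin{proof}
Let $k=1$. Then $\fq=\fc=\fg=\su(2)^6$ and $K=\mathrm{O}(3)^3$. Each sphere contributes two summands, on which $\ev(X_+,X_-)=X_+-X_-$. The group $\mathrm{SO}(3)$ acts diagonally on them, and $-1\in\mathrm{O}(3)$ interchanges them.

A semisimple subalgebra $\fd$ is a sum of copies of $\su(2)$. Each copy is embedded by automorphisms in a set of summands, and these sets are disjoint. We represent $\fd$ by a graph with three labelled edges, one for each sphere, whose six ends are the summands. The ends in each of the sets are glued into a vertex, and the remaining ends are left \emph{free}.

If $\fd$ is transitive, then $\ev$ maps the vertices incident to any set of edges onto the tangent space of the corresponding spheres. A path between two free ends is thus excluded, since it has fewer vertices than edges. A cycle has as many vertices as edges, but the map has a kernel, because every automorphism of $\su(2)$ fixes a line. So cycles are also excluded, and each component is a tree with at most one free end. Conversely, on such a tree the equations $X_+-X_-=v$ can be solved edge by edge, so these graphs are transitive. On a tree, all the automorphisms can be made equal to the identity by the action of $K$ and a change of parametrization of the copies of $\su(2)$. Hence the $K$-orbits of skeleta are the isomorphism classes of these edge-labelled graphs.

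A tree with a free end contributes nothing to $\fh_\tau$. A tree without free ends, which we call \emph{closed}, contributes one ideal $\fh_j\cong\su(2)$, and $I_j$ is its set of vertices. Removing $\fd_i$ deletes the vertex $i$ and frees the ends glued there. The minimal skeleta are therefore the graphs without closed trees. Directing the edges towards the free ends identifies them with the rooted forests on three labelled nodes, of which there are $16$.

A closed tree with one edge contributes a segment to $P_\tau$, which $-1\in\mathrm{O}(3)$ folds in half. Shrinking all these half segments to their vertices is compatible with the inclusions of faces, so it defines a deformation retraction of $\cB/K$. An edge-labelled tree with at least two edges has no non-trivial automorphisms. What remains thus consists of $16$ points and the following simplices, attached only along their vertices:
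\begin{itemize}
\item three triangles, given by a closed path with two edges and a separate edge with a free end;
\item four tetrahedra, given by the three closed paths and the closed star with three edges.
\end{itemize}
This space is connected. Indeed, if a minimal skeleton has a tree with at least two edges, we can close its free end and delete an interior vertex, which increases the number of trees. Repeating this, we reach the graph with three separate edges. The space is therefore homotopy equivalent to a connected graph with Euler characteristic $16-3\cdot2-4\cdot3=-2$, that is, to a bouquet of three circles.

For general $k$, write $M=M_1\times\dots\times M_k$, with three spheres in each factor. The group $G$ is the product of the isometry groups of the factors. The distributions $TM_l$ are $G$-invariant, so they are parallel for every canonical connection. A homogeneous structure on $M$ therefore restricts to one on each leaf $M_l$ through $o$. This gives a continuous map $\cM\to\prod_l\cM(M_l)$, and the product of structures is a right inverse of it. By the K\"unneth formula, $H_k(\cM;\mathbb{Q})\ne0$.
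\end{proof}

\end{document}
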